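\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}

\newcommand*{\HH}{\mathbb{H}}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\Hk}{\mathrm{H}_k^*}
\newcommand*{\sumh}{\mathop{\sideset{}{^\mathrm{h}}\sum}}
\newcommand*{\dd}{\,\mathrm{d}}
\newcommand*{\im}{\operatorname{Im}}
\newcommand*{\half}{\tfrac12}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Non-vanishing at prime power level]
{A short proof of non-vanishing at the central point for prime power level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rouymi proved that the primitive forms of even weight and large level $q=p^\nu$
whose $L$-function does not vanish at the central point have harmonic mass
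$\gg(\log q)^{-3}$. We give a short proof, which yields $\gg(\log q)^{-1}$
uniformly in $p$. It rests on one elementary inequality, which compares the
central value of an arbitrary cusp form with its first Fourier coefficient.
Petersson's formula is needed only at $m=n=1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article gives a new proof of the main theorem of Rouymi \cite{R08}, on
central values of $L$-functions of primitive forms of level $p^\nu$.

We first fix the setting. Let $k\ge2$ be even, and let $S_k(N)$ be the space of
cusp forms of weight $k$ for $\Gamma_0(N)$ on the upper half-plane $\HH$. We
write the Fourier expansion of $g\in S_k(N)$ as
\[
g(z)=\sum_{n\ge1}\lambda_g(n)\,n^{(k-1)/2}e^{2\pi inz},
\]
and we normalize the Petersson product by
\[
(g,h)_N:=\frac{(4\pi)^{k-1}}{\Gamma(k-1)}
\int_{\Gamma_0(N)\backslash\HH}g(z)\overline{h(z)}\,y^k\,\frac{\dd x\dd y}{y^2},
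\qquad \|g\|_N^2:=(g,g)_N .
\]
The series $L(s,g)=\sum\lambda_g(n)n^{-s}$ is continued analytically by Hecke's
integral. At the central point this reads
\begin{equation}\label{hecke}
L(\half,g)=\frac{(2\pi)^{k/2}}{\Gamma(k/2)}
\int_0^\infty g(iy)\,y^{k/2}\,\frac{\dd y}{y},
\end{equation}
which is a linear form on the whole of $S_k(N)$.

For $q=p^\nu$ with $p$ prime, the old space of $S_k(q)$ is spanned by the forms
$h(z)$ and $h(pz)$ with $h\in S_k(q/p)$. Its orthogonal complement is the new
space. The set $\Hk(q)$ of primitive forms is an orthogonal basis of the new
space, and $\lambda_f(1)=1$ for $f\in\Hk(q)$. We need no other property of
primitive forms.

Duke \cite{D} obtained the first quantitative non-vanishing theorem in the level
aspect, for prime level, by comparing a first and a second moment. With
mollifiers, Kowalski \& Michel \cite{KM} and VanderKam \cite{V} reached a positive
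proportion, and Iwaniec \& Sarnak \cite{IS} treated squarefree levels.

For $q=p^\nu$ with $p$ fixed, Rouymi \cite{R08} constructed an orthogonal basis of
the old space, deduced a trace formula for primitive forms, and evaluated the
second and third moments. His later work \cite{R11,R12} also treats the first
moment and gives a positive proportion, which Balkanova \& Frolenkov \cite{BF}
improved. Nelson \cite{N} has since derived the trace formula for $\nu\ge3$ without
a basis, and Bettin \cite{B} has given a short treatment of the first moment. The
shortest route through this literature has three steps: the trace formula for
primitive forms, the first moment, obtained by summing that formula along a
Dirichlet series, and a separate estimate for the second moment.

Harmonic sums are defined by\footnote{These are the usual weights. In the
definition printed in \cite{R08} the Petersson norm multiplies instead of dividing,
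a misprint, as the trace formulas there show. The statement with the printed
weights also follows from ours, since $\|f\|_q\gg1$ by Lemma~\ref{cusps}.}
\[
\sumh_f\alpha_f:=\sum_f\frac{\alpha_f}{\|f\|_q^2}.
\]
We prove the following.

\begin{thm}\label{main}
Let $k\ge2$ be even. There is a constant $q_0(k)$ such that, for every prime $p$
and every $q=p^\nu\ge q_0(k)$ with $\nu\ge3$,
\[
\sumh_{\substack{f\in\Hk(q)\\ L(\frac12,f)\ne0}}1\gg\frac1{\log q}.
\]
The implied constant depends only on $k$.
\end{thm}

This contains \cite[Th\'eor\`eme 1]{R08}, which is the bound
$\gg_{k,p}(\log q)^{-3}$ for $\nu\ge\nu_0(k,p)$. The mollified bounds of
\cite{R12,BF} are stronger; our contribution is the proof.

Let $P_N\in S_k(N)$ be the form which represents the first coefficient:
\begin{equation}\label{defP}
(g,P_N)_N=\lambda_g(1)\qquad(g\in S_k(N)).
\end{equation}
The argument has two parts.
\begin{itemize}
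\item In Section~\ref{s2} we check that $P_q-p^{-1}P_{q/p}$ is the harmonic sum of
the primitive forms. This identity is known: it is a special case of the formulas
of \cite{R11} and \cite{N}. We prove it directly, using an averaging operator from
Atkin--Lehner theory \cite{AL} and Nelson's idea of working with the groups rather
than with a basis.
\item In Section~\ref{s3} we show that the first coefficient of a cusp form $g$
uses up about $|\lambda_g(1)|^2$ of $\|g\|_N^2$, and that what is left controls
$L(\half,g)-\lambda_g(1)$.
\end{itemize}
The second part replaces both moment computations. For $g=P_N$ almost nothing is
left, and the first moment follows at once (Section~\ref{s4}). For $g$ the
harmonic sum of the non-vanishing forms, the same inequality gives the theorem
(Section~\ref{s5}).

The underlying scheme is Duke's, and Ellenberg \cite{E} already views the first
moment as a scalar product of two linear forms. Bounding Fourier coefficients by
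Parseval's identity in a strip is classical \cite[Chapter 5]{I}. What is new, to
our knowledge, is to use two cusps at once, with the exact constant, so that the
first moment follows from the single number $\|P_N\|_N$. The proof needs no Hecke
relations, no contour integrals, no bound of Deligne and no positivity of central
values. Beyond the basic theory, it quotes only Petersson's formula at $m=n=1$ and
a bound for the Kloosterman sums $S(1,1;c)$, both stated in Section~\ref{s4}.

\smallskip
\noindent{\bf Notation.}
Implied constants depend at most on $k$. We write $z=x+iy$ and
$\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$, and
$(g|\gamma)(z):=(cz+d)^{-k}g(\gamma z)$ when $\det\gamma=1$.

\section{Harmonic sum of the primitive forms of level $p^\nu$ with $\nu\ge3$}
\label{s2}

The purpose of this section is to remove the old forms.

\subsection{Statement of the result}

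\begin{proposition}\label{new}
If $q=p^\nu$ with $\nu\ge3$, then
\[
\sumh_{f\in\Hk(q)}f=P_q-\frac1p\,P_{q/p}.
\]
\end{proposition}

\subsection{An auxiliary lemma}
Put
\[
(Eg)(z):=\frac1p\sum_{j\bmod p}g\Big(z+\frac jp\Big).
\]
This operator keeps the Fourier coefficients whose index is divisible by $p$ and
deletes the others.

\begin{lemma}\label{adjoint}
If $p^2\mid N$, then $E$ is a self-adjoint operator on $S_k(N)$, and $EP_N=0$.
\end{lemma}

\begin{proof}
Let $t_j:=\left(\begin{smallmatrix}1&j/p\\0&1\end{smallmatrix}\right)$ for
$j\in\Z$. For $\gamma\in\Gamma_0(N)$, the matrix
\begin{equation}\label{matrix}
t_j\gamma t_l^{-1}=
\begin{pmatrix}a+jc/p&\ b+(jd-la)/p-jlc/p^2\\ c&d-lc/p\end{pmatrix}
\end{equation}
lies in $\Gamma_0(N)$ whenever $la\equiv jd\pmod p$. Since $p\nmid ad$, it follows
that for $g\in S_k(N)$ the matrix $\gamma$ permutes the functions $g|t_j$,
$j\bmod p$. As $y^{k/2}|Eg|$ is bounded, we get $Eg\in S_k(N)$.

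Taking $l=j$ in \eqref{matrix} shows that each $t_j$ normalizes the subgroup
$\Gamma':=\{\gamma\in\Gamma_0(N):a\equiv d \bmod p\}$, which has finite index. We
may compute Petersson products on $\Gamma'\backslash\HH$, dividing by this index.
There the substitution $z\mapsto z-j/p$ shows that the adjoint of $t_j$ is
$t_{-j}$. Hence $E$ is self-adjoint.

Finally, $(g,EP_N)_N=(Eg,P_N)_N=\lambda_{Eg}(1)=0$ for every $g\in S_k(N)$.
\end{proof}

\subsection{End of the proof of Proposition~\ref{new}}
Let $Q:=P_q-p^{-1}P_{q/p}$ and $h\in S_k(q/p)$. Since $\Gamma_0(q)$ has index $p$
in $\Gamma_0(q/p)$,
\[
(h,Q)_q=(h,P_q)_q-(h,P_{q/p})_{q/p}=\lambda_h(1)-\lambda_h(1)=0 .
\]
The form $g(z)=h(pz)$ satisfies $Eg=g$. Since $p^2\mid q/p$, Lemma~\ref{adjoint}
gives $EQ=0$, and so $(g,Q)_q=(Eg,Q)_q=(g,EQ)_q=0$. Thus $Q$ lies in the new space.

As $P_{q/p}$ is old, we have $(f,Q)_q=\lambda_f(1)=1$ for all $f\in\Hk(q)$.
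Expanding $Q$ in this orthogonal basis gives the result. \qed

\section{Auxiliary lemmas}\label{s3}

In this section $N\ge4$ is any integer and $g$ is any element of $S_k(N)$. The
involution $wz:=-1/(Nz)$ normalizes $\Gamma_0(N)$, so the function
\[
\tilde g(z):=(-i\sqrt N z)^{-k}g(wz)
\]
also belongs to $S_k(N)$.

\subsection{The cusps $\infty$ and $0$}

\begin{lemma}\label{cusps}
If $Y,Y'\ge1/N$ and $YY'\ge1/N$, then
\[
\sum_{n\ge1}|\lambda_g(n)|^2e^{-4\pi nY}
+\sum_{n\ge1}|\lambda_{\tilde g}(n)|^2e^{-4\pi nY'}\le\|g\|_N^2 .
\]
\end{lemma}

\begin{proof}
Let $B(Y):=\{z:0\le x<1,\ y>Y\}$. Take $z\in B(Y)$ and $\gamma\in\Gamma_0(N)$.
Either $\gamma$ acts as an integer translation, or $|c|\ge N$ and
\[
\im\gamma z=\frac{y}{|cz+d|^2}\le\frac1{N^2y}<Y.
\]
So $B(Y)$ injects into $\Gamma_0(N)\backslash\HH$. The same holds for $B(Y')$, and
hence for $wB(Y')$. The images of $B(Y)$ and $wB(Y')$ are disjoint, because
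$a\ne0$ and therefore
\[
\im w\gamma z=\frac{y}{N|az+b|^2}\le\frac1{Ny}<Y'.
\]
Thus $\|g\|_N^2$ is at least the sum of the contributions of these two sets. By
Parseval's identity and the inequality $y^{k-2}\ge(y-Y)^{k-2}$, the contribution of
$B(Y)$ is
\[
\sum_{n\ge1}|\lambda_g(n)|^2\,\frac{(4\pi n)^{k-1}}{\Gamma(k-1)}
\int_Y^\infty e^{-4\pi ny}y^{k-2}\dd y
\ge\sum_{n\ge1}|\lambda_g(n)|^2e^{-4\pi nY}.
\]
Since $(\im wz)^k|g(wz)|^2=y^k|\tilde g(z)|^2$, the contribution of $wB(Y')$ is the
same expression with $\tilde g$ and $Y'$ in place of $g$ and $Y$.
\end{proof}

\subsection{The central value and the first coefficient}

\begin{lemma}\label{key}
We have
\[
\big|L(\half,g)-\lambda_g(1)\big|^2\ll
\Big\{\|g\|_N^2-\Big(1-\frac{9\pi}{\sqrt N}\Big)|\lambda_g(1)|^2\Big\}\log N .
\]
\end{lemma}

\begin{proof}
Put $\eta:=N^{-1/2}$ and $D:=\|g\|_N^2-(1-8\pi\eta)|\lambda_g(1)|^2$. Apply
Lemma~\ref{cusps} with $(Y,Y')=(\eta/2,2\eta)$ and with $(Y,Y')=(2\eta,\eta/2)$. In
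both cases the first term of the first sum is at least
$(1-8\pi\eta)|\lambda_g(1)|^2$. We obtain, respectively,
\begin{equation}\label{rest}
\sum_{n\ge2}|\lambda_g(n)|^2e^{-2\pi n\eta}\le D,
\qquad
\sum_{n\ge1}|\lambda_{\tilde g}(n)|^2e^{-2\pi n\eta}\le D .
\end{equation}

Now cut the integral \eqref{hecke} at $\eta$. The substitution $y\mapsto1/(Ny)$
turns the part over $(0,\eta)$ into the integral of $\tilde g$ over
$(\eta,\infty)$. Integrating term by term gives
\[
L(\half,g)=\sum_{n\ge1}\frac{\lambda_g(n)+\lambda_{\tilde g}(n)}{\sqrt n}\,
V(2\pi n\eta),
\]
where
\[
V(u):=\frac1{\Gamma(k/2)}\int_u^\infty e^{-t}t^{k/2-1}\dd t
=e^{-u}\sum_{0\le j<k/2}\frac{u^j}{j!}.
\]
For $u>0$ we have $1-u\le V(u)\le1$ and $e^uV(u)^2\ll e^{-u/2}$. By \eqref{rest}
and the Cauchy--Schwarz inequality,
\[
\big|L(\half,g)-V(2\pi\eta)\lambda_g(1)\big|^2
\ll D\sum_{n\ge1}\frac{e^{-\pi n\eta}}{n}\ll D\log N .
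\]
Since $|V(2\pi\eta)-1|^2\ll\eta$ and $D\ge0$, we conclude that
\[
\big|L(\half,g)-\lambda_g(1)\big|^2\ll\big(D+\pi\eta|\lambda_g(1)|^2\big)\log N,
\]
which is the assertion.
\end{proof}

\section{Computation of the first moment}\label{s4}

In this section we evaluate
\[
M_1:=\sumh_{f\in\Hk(q)}L(\half,f).
\]

\begin{proposition}\label{first}
If $q=p^\nu$ with $\nu\ge3$, then
\[
M_1=1-\frac1p+O\big(q^{-1/4}\sqrt{\log q}\,\big).
\]
\end{proposition}

\begin{proof}
Let $N\ge4$, and let $\Delta_N$ be the sum of $|\lambda_g(1)|^2$ over an
orthonormal basis of $S_k(N)$. By \eqref{defP},
\[
\lambda_{P_N}(1)=\|P_N\|_N^2=\Delta_N .
\]
Petersson's formula, valid for all even $k\ge2$ (see \cite[\S\S14.2, 14.10]{IK}),
states that
\[
\Delta_N=1+2\pi i^k\sum_{\substack{c\ge1\\ N\mid c}}
\frac{S(1,1;c)}{c}\,J_{k-1}\Big(\frac{4\pi}{c}\Big).
\]
The Bessel function satisfies $|J_{k-1}(u)|\le u$. Weil's bound
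\cite[Corollary 11.12]{IK} is $|S(1,1;c)|\le\tau(c)\sqrt c\ll c^{2/3}$, where
$\tau$ is the divisor function. Hence
\begin{equation}\label{mass}
\Delta_N=1+O(1/N).
\end{equation}
For $g=P_N$, the expression in braces in Lemma~\ref{key} is therefore
$O(N^{-1/2})$, and so
\[
L(\half,P_N)=1+O\big(N^{-1/4}\sqrt{\log N}\,\big).
\]
By Proposition~\ref{new} we have $M_1=L(\half,P_q)-p^{-1}L(\half,P_{q/p})$. The
result follows, since $p^{-1}(q/p)^{-1/4}\le q^{-1/4}$.
\end{proof}

\begin{remark}
Weil's bound is only a convenience. Any estimate $S(1,1;c)\ll c^{1-\delta}$ with a
fixed $\delta>0$ gives \eqref{mass}. For $k\ge4$ we have $J_{k-1}(u)\ll u^3$, and
the trivial bound $|S(1,1;c)|\le c$ is enough.
\end{remark}

\section{Proof of Theorem~\ref{main}}\label{s5}

Put
\[
A:=\sumh_{\substack{f\in\Hk(q)\\ L(\frac12,f)\ne0}}1,
\qquad
G:=\sumh_{\substack{f\in\Hk(q)\\ L(\frac12,f)\ne0}}f\ \in S_k(q).
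\]
By linearity, $L(\half,G)=M_1$ and $\lambda_G(1)=A$. By orthogonality,
$\|G\|_q^2=A$. For $q\ge(9\pi)^2$, Lemma~\ref{key} applied to $G$ gives
\[
|M_1-A|^2\ll A\log q .
\]
By Proposition~\ref{first}, $|M_1|\ge\frac13$ once $q$ is large enough in terms of
$k$. So either $A\ge\frac16$, or $|M_1-A|\ge\frac16$ and then $A\log q\gg1$. In
both cases $A\gg1/\log q$. \qed

\begin{thebibliography}{99}

\bibitem{AL} A. O. L. Atkin \& J. Lehner,
\emph{Hecke operators on $\Gamma_0(m)$}, Math. Ann. \textbf{185} (1970), 134--160.

\bibitem{BF} O. Balkanova \& D. Frolenkov,
\emph{Non-vanishing of automorphic $L$-functions of prime power level},
arXiv:1605.02434.

\bibitem{B} S. Bettin,
\emph{The first moment of twisted Hecke $L$-functions with unbounded shifts},
arXiv:1605.02440.

\bibitem{D} W. Duke,
\emph{The critical order of vanishing of automorphic $L$-functions with large
level}, Invent. Math. \textbf{119} (1995), 165--174.

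\bibitem{E} J. S. Ellenberg,
\emph{On the error term in Duke's estimate for the average special value of
$L$-functions}, arXiv:math/0311131.

\bibitem{I} H. Iwaniec,
\emph{Topics in classical automorphic forms}, Grad. Stud. Math. \textbf{17},
Amer. Math. Soc., 1997.

\bibitem{IK} H. Iwaniec \& E. Kowalski,
\emph{Analytic number theory}, Colloq. Publ. \textbf{53}, Amer. Math. Soc., 2004.

\bibitem{IS} H. Iwaniec \& P. Sarnak,
\emph{The non-vanishing of central values of automorphic $L$-functions and
Landau--Siegel zeros}, Israel J. Math. \textbf{120} (2000), 155--177.

\bibitem{KM} E. Kowalski \& P. Michel,
\emph{The analytic rank of $J_0(q)$ and zeros of automorphic $L$-functions},
Duke Math. J. \textbf{100} (1999), 503--542.

\bibitem{N} P. D. Nelson,
\emph{Analytic isolation of newforms of given level}, arXiv:1601.02530.

\bibitem{R08} D. Rouymi,
\emph{Non annulation des fonctions $L$ automorphes au point central},
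preprint, December 2008, hal-00349369.

\bibitem{R11} D. Rouymi,
\emph{Formules de trace et non-annulation de fonctions $L$ automorphes au niveau
$\mathfrak p^\nu$}, Acta Arith. \textbf{147} (2011), 1--32.

\bibitem{R12} D. Rouymi,
\emph{Mollification et non annulation de fonctions $L$ automorphes en niveau
primaire}, J. Number Theory \textbf{132} (2012), 79--93.

\bibitem{V} J. M. VanderKam,
\emph{The rank of quotients of $J_0(N)$}, Duke Math. J. \textbf{97} (1999),
545--577.

\end{thebibliography}

\end{document}
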